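\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Meixner's problem on lattices]{Meixner's problem on lattices: a characterization of Rogers $q$-Hermite, continuous Hahn, Wilson and Stieltjes--Carlitz polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all orthogonal polynomial sequences that have a generating function
$$
A(t)\sum_{k\geq0}g_k\,(x-x_0)\cdots(x-x_{k-1})\,H(t)^k,
$$
where $H$ is nonlinear, the $g_k$ are arbitrary nonzero numbers, and $(x_k)_{k\ge0}$ is a linear, quadratic, $q$-linear or $q$-quadratic lattice, $q$ not being a root of unity. We deduce the analogue of Meixner's theorem for the Askey--Wilson operator: its only orthogonal Sheffer sequences are the Rogers $q$-Hermite polynomials with base $q$ or $q^{-1}$.
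\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A$ and $H$ be formal power series with $A(0)\neq0$, $H(0)=0$ and $H'(0)\neq0$. Meixner \cite{Meixner} determined the orthogonal polynomial sequences (OPS) generated by
\begin{equation}\label{meixner}
\sum_{n\geq0}P_n(x)t^n=A(t)e^{xH(t)}.
\end{equation}
They are the Hermite, Laguerre, Charlier, Meixner and Meixner--Pollaczek polynomials, which form the \emph{Meixner class}. For all of them except the first, $H$ is nonlinear. If $h$ is the compositional inverse of $H$, then \eqref{meixner} means that $h(d/dx)P_n=P_{n-1}$; see \cite{Sheffer}.

The same question can be asked for the Askey--Wilson operator
$$
(\mathcal D_qP)(X(z))=\frac{P(X(q^{1/2}z))-P(X(q^{-1/2}z))}{X(q^{1/2}z)-X(q^{-1/2}z)},\qquad X(z)=\frac{z+z^{-1}}2 .
$$
Throughout, $q$ is a nonzero complex number which is not a root of unity. A sequence with $\deg P_n=n$ is a \emph{Sheffer sequence for $\mathcal D_q$} (cf.\ \cite{Ismail2001}) if
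\begin{equation}\label{sheffer}
h(\mathcal D_q)P_n=P_{n-1},\qquad n=1,2,\dots,
\end{equation}
for some power series $h$ with $h(0)=0\neq h'(0)$. The exponential is now replaced by the $q$-exponential of Ismail and Zhang \cite{IsmailZhang}, which is a Newton series in $x$; see \cite{IsmailStanton}. This leads to generating functions of the form
\begin{equation}\label{GF}
\sum_{n\geq0}P_n(x)t^n=A(t)\sum_{k\geq0}g_k\,\omega_k(x)H(t)^k,\qquad \omega_k(x)=\prod_{j=0}^{k-1}(x-x_j),
\end{equation}
with $g_k\neq0$ for every $k$. We take the nodes on one of the classical lattices. Thus $x_k$ is either a polynomial in $k$ of degree $1$ or $2$ (the linear and quadratic lattices), or
\begin{equation}\label{qlattice}
x_k=\mathfrak c_1q^k+\mathfrak c_2q^{-k}+\mathfrak c_3,\qquad (\mathfrak c_1,\mathfrak c_2)\neq(0,0).
\end{equation}

\begin{problem}\label{problem}
Find all OPS that satisfy \eqref{sheffer}. Find also, for each classical lattice, all OPS that have a generating function \eqref{GF} with $H$ nonlinear.
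\end{problem}

If all the nodes vanish, \eqref{GF} is the generating function of Boas and Buck \cite{BoasBuck}, and Chihara \cite{Chihara1968} found the corresponding OPS when $H$ is linear. For linear $H$ and general nodes one gets the problem of Geronimus \cite{Geronimus}, which Al-Salam and Verma \cite{AlSalamVerma} studied for geometric nodes. Both classification questions are discussed among the research problems in Ismail's book \cite[Section 24.7]{IsmailBook}. The closest result to Problem \ref{problem} is due to Al-Salam \cite{AlSalam}, who solved \eqref{sheffer} for $h(t)=t$ and obtained the Rogers $q$-Hermite polynomials. We know of no earlier classification for nonlinear $h$ in \eqref{sheffer}, or for nonlinear $H$ and unrestricted $g_k$ on any of the four lattices.

By an OPS we mean a sequence with $\deg P_n=n$, normalized in any way, whose monic version satisfies
$$
x\widehat P_n=\widehat P_{n+1}+B_n\widehat P_n+C_n\widehat P_{n-1},\qquad n=0,1,\dots,
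$$
with $\widehat P_{-1}=0$, complex $B_n$ and $C_n$, and $C_n\neq0$ for $n\geq1$. The families below are taken up to an affine change of the variable, with any complex parameters for which they are OPS.

The Meixner class consists of the OPS for which $B_n$ and $C_n/n$ are polynomials in $n$ of degree at most $1$. The Rogers $q$-Hermite polynomials have $B_n=0$ and $C_n=(1-q^n)/4$. The continuous Hahn, continuous dual Hahn and Wilson polynomials are, respectively,
\begin{gather*}
{}_3F_2\left({-n,\,n+\gamma,\,-x\atop d_1,\,d_2};1\right),\qquad
{}_3F_2\left({-n,\,\alpha+\sqrt x,\,\alpha-\sqrt x\atop d_1,\,d_2};1\right),\\
{}_4F_3\left({-n,\,n+\gamma,\,\alpha+\sqrt x,\,\alpha-\sqrt x\atop d_1,\,d_2,\,d_3};1\right),\qquad d_1+d_2+d_3=\gamma+2\alpha+1;
\end{gather*}
see \cite[Chapter 9]{KLS}. Finally, the \emph{Stieltjes--Carlitz polynomials} are given by one of
\begin{align}
B_n&=(1+\mu)M^2,& C_n&=\mu M(M-1)^2(M-2),\label{SC1}\\
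B_n&=M^2+\mu(M-1)^2,& C_n&=\mu(M-1)^2(M-2)^2,\label{SC2}
\end{align}
where $\mu\neq0,1$, and $M=2n+1$ or $M=2n+2$. They come from Stieltjes' continued fractions for the Laplace transforms of the Jacobi elliptic functions of modulus $\sqrt\mu$; see \cite{Carlitz}.

Problem \ref{problem} is settled by the next four theorems.

\begin{theorem}\label{T1}
If an OPS has a generating function \eqref{GF} with nodes \eqref{qlattice}, then $H$ is linear. The same is true if orthogonality is weakened to $xP_n\in\operatorname{span}\{P_{n+1},\dots,P_{n-N}\}$ for a fixed $N$ and all $n$.
\end{theorem}

\begin{theorem}\label{T2}
An OPS can be normalized so as to be a Sheffer sequence for $\mathcal D_q$ if and only if $B_n=0$ for all $n$, and either $C_n=(1-q^n)/4$ for all $n$ or $C_n=(1-q^{-n})/4$ for all $n$.
\end{theorem}

\begin{theorem}\label{T3}
An OPS, suitably normalized, has a generating function \eqref{GF} with $H$ nonlinear on some linear lattice if and only if it belongs to the Meixner class or consists of continuous Hahn polynomials.
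\end{theorem}

\begin{theorem}\label{T4}
An OPS, suitably normalized, has a generating function \eqref{GF} with $H$ nonlinear on some quadratic lattice if and only if it consists of Wilson polynomials, continuous dual Hahn polynomials, Stieltjes--Carlitz polynomials, or Laguerre polynomials with parameter $\pm1/2$.
\end{theorem}

Thus the Hermite polynomials are the only members of the Meixner class with a counterpart for $\mathcal D_q$. On the linear and quadratic lattices, by contrast, the shape of \eqref{GF} alone produces the top of the Askey scheme, together with four elliptic families that lie outside it.

\begin{remark}
The hypergeometric generating functions that occur here are known \cite[Chapter 9]{KLS}, and so is the relation of the Stieltjes--Carlitz polynomials to Heun's equation \cite{Carlitz,Valent}. What is new is that there are no other solutions. Expansions of the special form \eqref{hyper} below were studied by Vinet and Zhedanov \cite{VinetZhedanov} and by Verde-Star \cite{VerdeStar}, and Lemma \ref{Lspecial} is essentially contained in their work; we include a short proof. The Geronimus problem, in which $H$ is linear and the $g_k$ are unrestricted, is not treated here.
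\end{remark}

\section{Preliminary results}

We normalize \eqref{GF} by $A(0)=H'(0)=g_0=1$. We are still free to replace $A(t)$, $H(t)$, $g_k$, $P_n$ by $A(\kappa t)$, $H(\kappa t)/\kappa$, $\kappa^kg_k$, $\kappa^nP_n$, with $\kappa\ne0$; we call this a \emph{dilation}. Put
$$
\theta=t\frac{d}{dt},\qquad f=\frac tH,\qquad V=\frac{H}{tH'}=\frac f{f-tf'},\qquad e_\nu=AH^\nu=t^\nu Af^{-\nu}\quad(\nu\in\C).
$$
Let $U\varphi=A\cdot(\varphi\circ H)$. The inverse of $U$ has the same form, and
$$
Ut^\nu=e_\nu=\sum_{j\geq0}\rho_j(\nu)t^{\nu+j},\qquad U^{-1}t^\nu=\sum_{j\geq0}\rho^*_j(\nu)t^{\nu+j},
$$
where $\rho_j$ and $\rho_j^*$ are polynomials and $\rho_0=\rho_0^*=1$. If $H=t(1+\kappa t^r+\cdots)$ with $\kappa\neq0$, the binomial theorem gives
\begin{equation}\label{degrho}
\deg\rho_j\leq j/r,\qquad \rho_{ri}(\nu)=\frac{(\kappa\nu)^i}{i!}+\text{lower powers of }\nu .
\end{equation}
The same holds for $\rho^*_j$, with $-\kappa$ in place of $\kappa$.

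We write operators as formal sums $\sum_{d\geq d_0}t^d\tau_d(\theta)$, where $\tau(\theta)t^n=\tau(n)t^n$. They are multiplied by the rule $\tau(\theta)\,t=t\,\tau(\theta+1)$, which makes sense for coefficients in any commutative ring on which the shift $E\tau(n)=\tau(n+1)$ acts. Define
$$
\Gamma(\xi,\eta)=U\big(\xi(\theta)+t^{-1}\eta(\theta)\big)U^{-1}=t^{-1}\eta(\theta)+\sum_{d\geq0}t^d\,(M_d\xi+L_d\eta)(\theta).
$$
Here $M_d$ and $L_d$ are the difference operators
$$
M_d=\sum_{j=0}^{d}\rho_j^*(n)\rho_{d-j}(n+j)E^j,\qquad
L_d=\sum_{j=0}^{d+1}\rho_j^*(n)\rho_{d+1-j}(n+j-1)E^j .
$$
Our first step is to turn orthogonality into a linear system of difference equations for the sequences $\mathbf x=(x_k)_{k\ge0}$ and
$$
\beta_0=0,\qquad \beta_k=g_{k-1}/g_k\neq0\quad(k\geq1).
$$
Let $J=\Gamma(\mathbf x,\beta)$. It acts on $\C[[t]]$ by
\begin{equation}\label{Je}
Je_k=x_ke_k+\beta_ke_{k-1},\qquad k=0,1,\dots.
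\end{equation}

\begin{lemma}\label{Lsystem}
If $xP_n\in\operatorname{span}\{P_{n+1},\dots,P_{n-N}\}$ for all $n$, then
\begin{equation}\label{system}
(M_d\mathbf x+L_d\beta)(n)=0,\qquad d>N,\quad n\geq0 .
\end{equation}
If $(P_n)_{n\ge0}$ is an OPS, then this holds with $N=1$, we have
\begin{equation}\label{Jt}
Jt^n=a_nt^{n-1}+b_nt^n+c_nt^{n+1},\qquad B_n=b_n,\qquad C_{n+1}=a_{n+1}c_n\neq0,
\end{equation}
and $A$ is not a polynomial.
\end{lemma}

\begin{proof}
Let $G$ be the series \eqref{GF}. Since $x\omega_k=\omega_{k+1}+x_k\omega_k$, we have $JG=xG$. Hence the coefficient of $t^n$ in $Jt^j$ is the coefficient of $P_j$ in $xP_n$. This gives \eqref{system} and \eqref{Jt}. By \eqref{Jt}, $J$ raises the degree of every nonzero polynomial, whereas $JA=x_0A$.
\end{proof}

We shall compare $\beta$ with formal solutions at $n=\infty$. Let $\mathcal F=\C((1/n))[\log n]$, with $E\log n=\log n+\log(1+1/n)$. The monomials $n^m\log^kn$ are ordered lexicographically by $(m,k)$.

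\begin{lemma}\label{Lsymbol}
Let $\xi,\eta\in\mathcal F$ be not both zero. Let $n^m\log^kn$ be the largest monomial that occurs in $\xi$ or $\eta$, and let $\varepsilon$ and $\lambda$ be its coefficients in $\xi$ and $\eta$, respectively.
\begin{enumerate}
\item[(i)] No larger monomial occurs in $\Gamma(\xi,\eta)$, and this one has coefficient $t^{-1}V^m(\lambda f+\varepsilon t)$.
\item[(ii)] If $\zeta\neq0$ and $\Gamma(\zeta^n\xi,\zeta^n\eta)$ involves only finitely many powers of $t$, then $H(\zeta t)=\zeta H(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $U\theta U^{-1}=V(\theta-tA'/A)$. So, if $\tau$ is a monic polynomial of degree $m$, then $M_d\tau$ has degree at most $m$, and its coefficient of $n^m$ is $[t^d]V^m$, the coefficient of $t^d$ in $V^m$. Write $M_d=\sum_i\pi_i(n)(E-1)^i$. Taking $\tau=\binom ni$ for $i=0,1,\dots$ shows that $\deg\pi_i\leq i$. Therefore, for every integer $m$,
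$$
M_d(n^m\log^kn)=I_d(m)\,n^m\log^kn+\text{smaller monomials},
$$
where $I_d$ is a polynomial. The polynomials $I_d(m)$ and $[t^d]V^m$ agree for $m\geq0$, hence for all $m$. Since $Ut^{-1}U^{-1}=f/t$, (i) follows.

(ii) We have $\Gamma(\zeta^n\xi,\zeta^n\eta)=TW\zeta^\theta$, where $T=\Gamma(\xi,\eta)\neq0$ and $W=U\zeta^\theta U^{-1}\zeta^{-\theta}$. The operator $W$ has the same form as $U$, with $H$ replaced by $\widetilde H=\zeta^{-1}h(\zeta H)$, where $h$ is the compositional inverse of $H$. Suppose that $\widetilde H=t(1+\kappa t^r+\cdots)$ with $\kappa\neq0$.

Give $t^dn^i\log^jn$ the weight $i-d/r$. By \eqref{degrho}, the part of $W$ of highest weight is $\exp(\kappa nt^r)$. By (i), the powers of $n$ in $T$ are bounded above, so $T$ has a part of highest weight, $T_0\neq0$, and it is a finite sum. A shift of $n$ changes a monomial only by terms of lower weight. Hence the part of $TW$ of highest weight is the commutative product $T_0\exp(\kappa nt^r)$. This involves infinitely many powers of $t$, because the exponential is not rational. That contradicts the hypothesis, so $\widetilde H=t$.
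\end{proof}

\begin{lemma}\label{Lformal}
Suppose that \eqref{system} holds and that $x_n=\sum_\zeta\zeta^n\xi_\zeta(n)$, a finite sum with polynomials $\xi_\zeta$. Then for each $\zeta$ there is $\eta\in\mathcal F$ such that $M_d(\zeta^n\xi_\zeta)+L_d(\zeta^n\eta)=0$ for all $d>N$.
\end{lemma}

\begin{proof}
Identify sequences that agree for large $n$. The Euclidean ring $\C(n)[E]$ acts on them, and $\mathcal E=\bigoplus_{\zeta\ne0}\zeta^n\C(n)$ is a direct sum of submodules. The operators that send $\beta$ into $\mathcal E$ form a left ideal, generated by some $L$. By \eqref{system}, $L_d=K_dL$ for $d>N$, and $M_d\mathbf x+K_d(L\beta)=0$. If $\varphi$ is the component of $L\beta$ in $\zeta^n\C(n)$, it follows that $M_d(\zeta^n\xi_\zeta)+K_d\varphi=0$. So it suffices to solve $L(\zeta^n\eta)=\varphi$.

If $L=0$, take $\eta=0$. Otherwise, expanding $E=\exp(d/dn)$ gives
$$
\zeta^{-n}L\zeta^n=n^{e}\sum_{i\geq0}n^{-i}R_i\Big(n\frac d{dn}\Big),
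$$
with an integer $e$ and polynomials $R_i$, $R_0\neq0$. The operator $R_0(n\,d/dn)$ maps each space $n^m\C[\log n]$ onto itself, and it preserves the degree in $\log n$ unless $R_0(m)=0$. So $\eta$ can be found one power of $n$ at a time, and its degree in $\log n$ stays bounded.
\end{proof}

These three lemmas suffice for Theorems \ref{T1} and \ref{T2}. \emph{In the rest of this section, $(P_n)_{n\ge0}$ is an OPS, $H\neq t$, and the lattice is linear or quadratic.} After an affine change of the variable, $x_k=\mathbf x(k)$ with $\mathbf x(k)=k$ or $\mathbf x(k)=(k+\alpha)^2$. Lemma \ref{Lformal} with $\zeta=1$ and Lemma \ref{Lsymbol}(i) give an integer $m\geq1$ and a pair $(\varepsilon,\lambda)\neq(0,0)$ such that
\begin{equation}\label{Q}
Q=V^m(\lambda f+\varepsilon t)\quad\text{is a polynomial of degree at most }2 .
\end{equation}

\begin{lemma}\label{Lf}
If \eqref{Q} holds and $f$ is a polynomial, then after a dilation either $f=1-t$, or $f=(1-t)^2$ and $\varepsilon=4\lambda$.
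\end{lemma}

\begin{proof}
We may assume that $\deg f\geq2$. Then $f-tf'$ has the same degree as $f$, and
$$
f^m(\lambda f+\varepsilon t)=Q\,(f-tf')^m
$$
shows that $\deg(\lambda f+\varepsilon t)=\deg Q\le 2$. If $\lambda=0$, this gives $V=1$, that is, $H=t$. So $\lambda\neq0$ and $\deg f=2$. After a dilation, $f=1+\kappa t+t^2$, $f-tf'=1-t^2$ and $\lambda f+\varepsilon t=\lambda(1+\kappa't+t^2)$. Each of the points $\pm1$ is a zero of $f$ or of $\lambda f+\varepsilon t$, and neither polynomial vanishes at both. Replacing $t$ by $-t$ if necessary, we get $\kappa=-2$ and $\kappa'=2$.
\end{proof}

We call the pair $(A,H)$ \emph{special} if, after a dilation, it is one of the following, with $\gamma\in\C$:
\begin{align}
A&=(1-t)^{-\gamma},& H&=t/(1-t),\label{S1}\\
A&=(1-t)^{-\gamma},& H&=t/(1-t)^2,\label{S2}\\
A&=(1+t)(1-t)^{-\gamma-1},& H&=t/(1-t)^2.\label{S3}
\end{align}

\begin{lemma}\label{Lspecial}
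Let $(A,H)$ be special. If $x_k=k$, the $P_n$ are Charlier, Meixner or continuous Hahn polynomials. If $x_k=(k+\alpha)^2$, they are continuous dual Hahn or Wilson polynomials.
\end{lemma}

\begin{proof}
Since $A$ is not a polynomial, $\gamma\neq-1,-2,\dots$, and $\gamma\neq0$ in \eqref{S1} and \eqref{S2}. Expanding $e_k$ by the binomial theorem, we find that $P_n$ is a nonzero multiple of
\begin{equation}\label{hyper}
\sum_{k=0}^n\frac{(\Lambda_n-\Lambda_0)\cdots(\Lambda_n-\Lambda_{k-1})}{\tau_1\cdots\tau_k}\,\omega_k(x),\qquad \tau_k=\chi_k\beta_k .
\end{equation}
The values of $\Lambda_n$ and $\chi_k$ are listed below, together with $\rho_3^*(n)=[t^3](H'f^{n+4}/A)$. Here $\nu=2n+\gamma$.
$$
\begin{array}{c|c|c|c}
 &\Lambda_n&\chi_k&-6\rho_3^*(n)\\ \hline
\eqref{S1}&n&k+\gamma-1&(n+\gamma)_3\\
\eqref{S2}&n(n+\gamma)&(2k+\gamma-2)(2k+\gamma-1)&\nu(\nu+4)(\nu+5)\\
\eqref{S3}&n(n+\gamma)&(2k+\gamma-1)(2k+\gamma)&(\nu+4)_3
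\end{array}
$$
The number $\rho_3^*(n)$ is the coefficient of $E^3$ in $L_2$, and it is nonzero for $n\geq0$. Hence equation \eqref{system} with $d=2$ determines $\beta$ from $\beta_1$ and $\beta_2$.

Now consider $\tau_k=k(\pi(k)+\kappa_1k+\kappa_2)$, where $\pi$ is given by
$$
\begin{array}{c|c|c}
&x_k=k&x_k=(k+\alpha)^2\\ \hline
\Lambda_n=n&0&k^2\\
\Lambda_n=n(n+\gamma)&k^2&k^3+(\gamma+2\alpha-2)k^2
\end{array}
$$
In the first row, \eqref{hyper} gives the Meixner (for $\kappa_1=0$, Charlier) and continuous dual Hahn polynomials. In the second row it gives the continuous Hahn and Wilson polynomials. These are OPS for generic parameters. So the sequence $0,\tau_1/\chi_1,\tau_2/\chi_2,\dots$ satisfies \eqref{system} with $N=1$ for generic parameters, and by continuity whenever no $\chi_k$, $k\geq1$, vanishes. We can choose $\kappa_1$ and $\kappa_2$ so that it agrees with $\beta$ at $k=1,2$. It then equals $\beta$.
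\end{proof}

The argument now splits according to whether the series $\mathcal B(z)=\sum_{k\geq0}\beta_kz^k$ is rational.

\subsection{Case $\mathcal B\notin\C(z)$}

\begin{lemma}\label{Lirrational}
If $\mathcal B$ is not rational, then $(A,H)$ is special.
\end{lemma}

\begin{proof}
Write $L_d=\sum_j\ell_{d,j}(n)E^j$, and put $\vartheta=z\,d/dz$ and $\mathcal L_d=\sum_j\ell_{d,j}(\vartheta)z^{-j}$. For a function $\eta$ on a coset of $\mathbb Z$ in $\C$,
$$
\mathcal L_d\sum_\nu\eta(\nu)z^\nu=\sum_\nu(L_d\eta)(\nu)z^\nu .
$$
By \eqref{system}, $\mathcal L_d\mathcal B$ is rational for $d\geq2$. The operators in $\C(z)[\vartheta]$ that send $\mathcal B$ into $\C(z)$ form a left ideal. Its generator $\mathcal L$ is therefore a right factor of every $\mathcal L_d$ with $d\geq2$.

Let $H=t(1+\kappa t^r+\cdots)$, $\kappa\neq0$. By \eqref{degrho}, $\mathcal L_{3r-1}$ has order $3$, and the coefficient of $\vartheta^3$ is $\kappa^3(1-z^{-r})^3/6$. The other coefficients are polynomials in $1/z$ of degree at most $3r$. So $0$ and $\infty$ are at worst regular singular points of $\mathcal L_{3r-1}$, and hence, by Fuchs' theorem, of its right factor $\mathcal L$ (see \cite[Chapters XV and XVI]{Ince}). The order of $\mathcal L$ is positive, because $\mathcal B$ is not rational. Thus $\mathcal L$ has a Frobenius solution without logarithms at each of these two points.

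The coefficients of these solutions are two nonzero functions $\eta$, each defined on a coset of $\mathbb Z$, such that $L_d\eta=0$ for all $d\geq2$. The support of the first has a least element $\nu_0$, and that of the second has a greatest element $\nu_1$. For either of them, the operator $Z=\Gamma(0,\eta)$ satisfies, on that coset,
$$
Ze_k=\eta(k)e_{k-1},\qquad Zt^n\in\operatorname{span}\{t^{n-1},t^n,t^{n+1}\}.
$$
Put $e_k^*=H'/(AH^{k+1})$, so that $\Res(e_je_k^*)=\delta_{jk}$. We claim the following for every $k$ in the support of $\eta$.
\begin{enumerate}
\item[(a)] If the support has a greatest element $\nu_1$, then $e_{k-1}\in t^{\nu_1+1}\C[1/t]$.
\item[(b)] If the support has a least element, then $e_k^*$ has finitely many terms.
\end{enumerate}
Indeed, (a) follows by descending induction from $Zt^n=\sum_{j\geq0}\rho_j^*(n)\eta(n+j)e_{n+j-1}$. For (b), the coefficient of $t^l$ in $Zt^n$ is $\Res(t^n\varphi_l)$, where
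$$
\varphi_l=\sum_{k\leq l+1}\eta(k)\rho_{l+1-k}(k-1)\,e_k^* .
$$
So $\varphi_l$ has at most three terms, and (b) follows by ascending induction.

Take the solution whose support ends at $\nu_1$. By (a), $e_{\nu_1-1}=t^{\nu_1-1}p$ for a polynomial $p$, that is, $A=pf^{\nu_1-1}$. We show that $f$ is a polynomial.

If the support is finite, then $H'/H^2=e_{\nu_1-1}e^*_{\nu_1}$ is a Laurent polynomial by (a) and (b). Hence so is $1/H$, and $f$ is a polynomial.

If the support is infinite, then (a) gives
\begin{equation}\label{powers}
pH^{-i}\in t^2\C[1/t]\quad\text{for infinitely many positive integers }i .
\end{equation}
In particular a power of $H$ is rational, and so $V$ is rational. If $\lambda\neq0$, then $f$ is rational by \eqref{Q}. By \eqref{powers}, the only pole of $1/H$ on the Riemann sphere is $0$, so $f$ is a polynomial of degree $1$. If $\lambda=0$, then $V^m$ is a polynomial of degree $1$. Thus $m=1$ and, after a dilation, $V=1-t$, which gives $f=1-t$.

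By Lemma \ref{Lf}, we may take $f=1-t$ or $f=(1-t)^2$. Now apply (b) to the solution whose support starts at $\nu_0$. It shows that
$$
t^{\nu_0+1}e^*_{\nu_0}=(f-tf')f^{\nu_0-\nu_1}/p
$$
is a polynomial. So, apart from a power of $1-t$, the polynomial $p$ divides $f-tf'$, which is $1$ or $1-t^2$, respectively. Hence $(A,H)$ is special.
\end{proof}

\subsection{Case $\mathcal B\in\C(z)$}
Here we can write
$$
\beta_k=a(k)+\sum_{\zeta\neq0,1}\zeta^k\eta_\zeta(k)+\delta_k,\qquad k\geq0,
$$
where the sum is finite, $a$ and $\eta_\zeta$ are polynomials, and $\delta_k=0$ for large $k$. Distinct exponentials are linearly independent over $\C(n)$. So \eqref{system} gives $M_d\mathbf x+L_da=0$ and $L_d(\zeta^n\eta_\zeta)=0$ identically in $n$, for $d\geq2$. In particular
$$
D=\Gamma(\mathbf x,a)=t^{-1}a(\theta)+b(\theta)+t\,c(\theta)
$$
with polynomials $b$ and $c$. This is a differential operator of order $m=\max(\deg\mathbf x,\deg a)$. From now on, $\varepsilon$ and $\lambda$ are the coefficients of $k^m$ in $\mathbf x(k)$ and $a(k)$. By Lemma \ref{Lsymbol}(i), \eqref{Q} holds with these values, and the coefficient of $(d/dt)^m$ in $D$ is $F=t^{m-1}Q$. In the variable $s=H(t)$,
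\begin{equation}\label{Ds}
A^{-1}DA=\mathbf x(\theta_s)+s^{-1}a(\theta_s),\qquad \theta_s=s\frac d{ds}.
\end{equation}

We shall use the classical normal form of $D$. Let $dy=F^{-1/m}dt$, so that $D=\partial_y^m+p_1\partial_y^{m-1}+p_2\partial_y^{m-2}+\cdots$. Substituting $\partial_y-p_1/m$ for $\partial_y$ gives
\begin{equation}\label{normal}
\partial_y^m+u_2\partial_y^{m-2}+\dots+u_m,\qquad u_2=p_2-\frac{m-1}2\,\partial_yp_1-\frac{m-1}{2m}\,p_1^2 .
\end{equation}
The $u_i$ are algebraic over $\C(t)$. They do not change when $D$ is conjugated by a function, so they can also be computed from \eqref{Ds}.

\begin{lemma}\label{Lorder}
We have $m=\deg\mathbf x$, and $\eta_\zeta=0$ for all $\zeta$. In particular, $\varepsilon\neq0$ and $a\neq0$.
\end{lemma}

\begin{proof}
Suppose that $j=\deg\mathbf x<m$. Then $m\geq2$, $\lambda\ne0$ and $Q=\lambda fV^m$. If $H=t(1+\kappa t^r+\cdots)$ with $\kappa\ne0$, then $Q=\lambda(1-(mr+1)\kappa t^r+\cdots)$, so $Q$ is not constant. We may take $y=m(s/\lambda)^{1/m}$. Then \eqref{Ds} becomes
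$$
\partial_y^m+\sum_{i=1}^m\kappa_iy^{-i}\partial_y^{m-i}+\sum_{i=0}^j\kappa_i'y^i\partial_y^i,\qquad \kappa_j'\neq0,
$$
with constants $\kappa_i$, $\kappa_i'$. So each $u_i$ is a Laurent polynomial in $y$. If $j\leq m-2$, then $u_{m-j}$ has degree $j\geq1$. If $j=m-1$, then $u_2$ has degree $2m-2$. In both cases $y$ is algebraic over $\C(t)$.

But the zeros of $F$ have multiplicity at most $m$, and $\deg F\geq m$. Hence $y=\int F^{-1/m}dt$ grows at most logarithmically at every point, including $\infty$. An algebraic function without poles is constant, and $y$ is not. Therefore $m=\deg\mathbf x$ and $\varepsilon\neq0$.

Next suppose that $\eta_\zeta\neq0$ for some $\zeta\neq1$. By Lemma \ref{Lsymbol}(ii), $f$ and $V$ are invariant under $t\mapsto\zeta t$. Then $Q(t)-Q(\zeta t)=\varepsilon(1-\zeta)tV^m$, so $V^m$ is an invariant polynomial of degree at most $1$. This forces $V=1$ and $H=t$, which is excluded. Finally, $a\neq0$ because $\beta_k\neq0$ for $k\geq1$.
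\end{proof}

\begin{lemma}\label{Lboundary}
Either $(A,H)$ is special, or
\begin{equation}\label{BC}
B_n=b(n),\qquad C_{n+1}=a(n+1)c(n)\quad(n\geq0),\qquad a(0)c(-1)=0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\delta=0$, then $J=D$ and $a(0)=\beta_0=0$, so \eqref{BC} holds. Otherwise let $l$ be the largest index with $\delta_l\neq0$. Then $(J-D)t^l=\delta_le_{l-1}$, so $e_{l-1}=t^{l-1}p$ for a polynomial $p$ with $p(0)=1$ and $\deg p\leq2$. If $l\geq1$, then \eqref{Je} shows in turn that $e_{l-1},\dots,e_0=A$ are polynomials, contrary to Lemma \ref{Lsystem}. Thus $l=0$, and
$$
A=p/f,\qquad J1=D1+\delta_0\,p/t,\qquad Jt^n=Dt^n\quad(n\geq1).
$$
If $p=1$ and $c(-1)=0$, we again get \eqref{BC}.

In all other cases, $c(n)\neq0$ for every integer $n\geq\deg p-1$. Indeed, $c(n)=c_n$ for $n\geq1$, and also for $n=0$ when $\deg p\leq1$. The identity $De_k=\mathbf x(k)e_k+a(k)e_{k-1}$ holds for all $k\in\mathbb Z$. Starting from $e_{-1}=p/t$, it shows by induction on $k\geq1$ that $e_{-k}$ is a Laurent polynomial with highest power $t^{\deg p+k-2}$, and that $a(-k)\neq0$. Since $e_{-k}=e_{-1}H^{1-k}$, the function $1/H$ is rational, has no pole in $\C\setminus\{0\}$, and has a simple pole at $\infty$. So $f$ is a quadratic polynomial. By Lemma \ref{Lf}, we may take
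$$
f=(1-t)^2,\qquad V=\frac{1-t}{1+t},\qquad \varepsilon=4\lambda,\qquad Q=\lambda(1-t)^m(1+t)^{2-m}.
$$

By \eqref{Ds}, the coefficients of $A^{-1}DA$, like those of $D$, have no finite poles outside $\{0,\pm1\}$. The coefficients of $(d/dt)^{m-1}$ in these two operators differ by $mFA'/A$. Hence $p$ can vanish only at $\pm1$, and $(A,H)$ is special unless $p=(1+t)^2$.

If $p=(1+t)^2$, then $A=1+4H$ and $1=\sum_{k\geq0}(-4)^ke_k$. Since $\varepsilon=4\lambda$ and $m\le2$, we can write $x_k-4\beta_{k+1}=\kappa_0+\kappa_1(k+1)$ for $k\geq0$. Then
$$
b_0+c_0t=J1=\sum_{k\geq0}(-4)^k(x_k-4\beta_{k+1})e_k=\kappa_0+\kappa_1\Big(\frac{1-t}{1+t}\Big)^2 .
$$
This gives $\kappa_1=0$ and $c_0=0$, contrary to \eqref{Jt}.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T4}}

\begin{proof}[Proof of Theorem \ref{T1}]
Replacing $q$ by $q^{-1}$ if necessary, we may assume that $\mathfrak c_1\neq0$. By Lemmas \ref{Lsystem} and \ref{Lformal}, there is $\eta\in\mathcal F$ such that $\Gamma(\mathfrak c_1q^n,q^n\eta)$ involves only finitely many powers of $t$. Lemma \ref{Lsymbol}(ii) gives $H(qt)=qH(t)$. Since $q$ is not a root of unity, $H$ is linear.
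\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $p=q^{1/2}$, $\kappa=(p-p^{-1})/2$, $[k]=(p^k-p^{-k})/(2\kappa)$, and $x_k=X(p^{k+1/2})$. Since $x_{-1}=x_0$, the polynomial $\mathcal D_q\omega_k$ vanishes at $x_0,\dots,x_{k-2}$. Comparing leading coefficients, we get $\mathcal D_q\omega_k=[k]\omega_{k-1}$.

Let $G=\sum_nP_nt^n$, and let $H$ be the compositional inverse of $h$. Condition \eqref{sheffer} says that $h(\mathcal D_q)G=tG$ or, equivalently, that $\mathcal D_qG=H(t)G$. Expanding $G$ in the $\omega_k$, we see that this is \eqref{GF} with $g_k=1/([1]\cdots[k])$. If $(P_n)_{n\ge0}$ is an OPS, then $H$ is linear by Theorem \ref{T1}, and after rescaling $t$ we have $H=t$.

We are now in the case treated by Al-Salam \cite{AlSalam}. For completeness, here is a short argument that covers complex $q$. We have $\beta_k=[k]$, so
$$
Jt^n=\frac{t^{n-1}}{2\kappa}\big(p^nF_+(t)-p^{-n}F_-(t)\big),\qquad
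F_\pm(t)=\big(1\pm\kappa p^{\pm1/2}t\big)\frac{A(t)}{A(p^{\pm1}t)} .
$$
By \eqref{Jt}, $F_+$ and $F_-$ are polynomials, and at least one of them has degree $2$. Since $F_+(t)F_-(pt)=1-\kappa^2pt^2$, it follows that
$$
(F_+,F_-)=(1-\kappa^2pt^2,\,1)\qquad\text{or}\qquad (F_+,F_-)=(1,\,1-\kappa^2t^2/p).
$$
Then $B_n=0$, and $C_n=(1-q^n)/4$ or $C_n=(1-q^{-n})/4$, respectively. Conversely, each of the equations $F_-=1$ and $F_+=1$ has a power series solution $A$ with $A(0)=1$. So both cases occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $(A,H)$ is special, we apply Lemma \ref{Lspecial}. Otherwise, Lemmas \ref{Lirrational}, \ref{Lorder} and \ref{Lboundary} show that \eqref{BC} holds with $a$, $b$, $c$ of degree at most $1$. So $(P_n)_{n\ge0}$ belongs to the Meixner class.

Conversely, the continuous Hahn polynomials arise from \eqref{S3}, as in the proof of Lemma \ref{Lspecial}; here $\gamma\neq-1,-2,\dots$ because $\deg P_n=n$. An OPS of the Meixner class has a generating function $A(t)e^{xv(t)}$, and
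$$
e^{xv}=\sum_{k\geq0}\binom{\pm x}{k}\big(e^{\pm v}-1\big)^k .
$$
At least one of the series $e^{\pm v}-1$ is nonlinear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
As in the previous proof, we may assume that $\mathcal B$ is rational and that \eqref{BC} holds, now with $m=2$, $\varepsilon\neq0$ and $a\neq0$. There are polynomials $R$ and $S$ of degree at most $2$ such that
\begin{equation}\label{D2}
D=F\frac{d^2}{dt^2}+R\frac d{dt}+\frac St,\qquad a(n)+b(n)t+c(n)t^2=n(n-1)Q+nR+S,
\end{equation}
where $F=tQ$. Put $Y=R-F'/2$, and let $\Phi$ satisfy $2\Phi'/\Phi=Y/F$. By \eqref{normal},
\begin{equation}\label{potential}
D=\Phi^{-1}\partial_y^2\,\Phi+u,\qquad u=\frac St-\frac{Y'}2-\frac{Y(Y-F')}{4F}.
\end{equation}
Computing the same invariant from \eqref{Ds} gives $u(t)=\widetilde u(H(t))$, where
$$
\widetilde u(s)=x_0+\frac{a(0)}s-\frac{\widetilde Y'}2-\frac{\widetilde Y(\widetilde Y-\widetilde F')}{4\widetilde F},\qquad \widetilde F=s(\lambda+\varepsilon s),\qquad \deg\widetilde Y\leq1 .
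$$
In particular, $\widetilde u$ is finite at $s=\infty$. Also, by \eqref{Q}, $FH'^2=\widetilde F(H)$.

We first show that $\lambda\neq0$. If $\lambda=0$, then after a dilation $V^2=1-t$ and $H=4(1-V)/(1+V)$. The automorphism $V\mapsto-V$ fixes $t$ and sends $H$ to $16/H$, so $\widetilde u(s)=\widetilde u(16/s)$. But now $\widetilde u$ is a polynomial in $1/s$, and therefore it is constant. Its coefficient of $s^{-2}$ gives $\widetilde Y(0)=0$, and $\widetilde Y(0)$ is the coefficient of $k$ in $a(k)$. Its coefficient of $s^{-1}$ then gives $a(0)=0$. So $a=0$, which is impossible.

Thus $Q(0)=\lambda\neq0$. Define $w$ by $H=\lambda(w+w^{-1}-2)/(4\varepsilon)$. Then
$$
\frac{dw}w=\sqrt\varepsilon\,\frac{dt}{\sqrt F}.
$$
Suppose that $u$ is not constant. Then $H$ and $w$ are algebraic over $\C(t)$. On the compact Riemann surface of $(t,w)$, the differential $dt/\sqrt F$ must then have poles. All of them are simple, and they are poles of $H$, so $u$ is finite at each of them. We distinguish four cases, according to the form of $Q$.

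\smallskip
{\sc Case 1.} Suppose that $\deg Q=1$. Then $dt/\sqrt F$ has poles over $t=\infty$, so $u$ is finite there, whether or not it is constant. By \eqref{potential}, this forces first $\deg R\leq1$ and then $\deg S\leq1$. Hence $c=0$, contrary to \eqref{BC}.

\smallskip
{\sc Case 2.} Suppose that $Q$ has a double zero. After a dilation, $Q=\lambda(1-t)^2$. As in Case 1, $u$ is finite at $t=1$, and so $R(1)=0$. By \eqref{D2}, $a+b+c$ is constant, and $a$ and $c$ are quadratic with leading coefficient $\lambda$. Replacing $a(n)$ and $c(n)$ by $c(n-1)$ and $a(n+1)$ preserves these properties and \eqref{BC}. So we may assume that $a(0)=0$. After an affine change of the variable,
$$
B_n=a(n)+c(n),\qquad C_{n+1}=a(n+1)c(n),
$$
with $a(n)=n(n+d_0)$ and $c(n)=(n+d_1)(n+d_2)$ for some constants $d_i$. This is the recurrence of the continuous dual Hahn polynomials \cite[Section 9.3]{KLS}.

\smallskip
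{\sc Case 3.} Suppose that $Q$ is constant. Then $dt/\sqrt F$ has a multiple pole, so $u$ is constant, and \eqref{potential} gives $\deg R\leq1$. An affine change of the variable allows us to take $F=4t$ and $u=0$. Then
\begin{equation}\label{PhiL}
\Phi=t^{\sigma_0/2}e^{\sigma_1t/2}
\end{equation}
for some constants $\sigma_0$ and $\sigma_1$. With $K=2n+\sigma_0$, we get
$$
a(n)=K(K-1),\qquad b(n)=\sigma_1(2K+1),\qquad c(n)=\sigma_1^2 .
$$
By \eqref{BC}, $\sigma_1\neq0$ and $\sigma_0\in\{0,1\}$. These are the Laguerre polynomials with parameter $\sigma_0-1/2$.

\smallskip
{\sc Case 4.} Suppose that $Q$ has two distinct zeros. Then $dt/\sqrt F$ has no poles, so $u$ is constant. After a dilation and an affine change of the variable, $F=4t(1-t)(1-\mu t)$ with $\mu\neq0,1$, and $u=0$. By \eqref{potential}, $Y(Y-F')$ vanishes at $1$ and at $1/\mu$. So the residues of $Y/F$ at these points are $0$ or $1$, and
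\begin{equation}\label{PhiE}
\Phi=t^{\sigma_0/2}(1-t)^{\sigma_1/2}(1-\mu t)^{\sigma_2/2},\qquad \sigma_1,\sigma_2\in\{0,1\}.
\end{equation}
Apply $\partial_y^2=F\,d^2/dt^2+\frac12F'\,d/dt$ to $t^n\Phi$, and expand at $0$ and at $\infty$. With $K=2n+\sigma_0$, this gives
\begin{gather*}
a(n)=K(K-1),\qquad b(n)=-(K+\sigma_1)^2-\mu(K+\sigma_2)^2,\\
c(n)=\mu(K+\sigma_1+\sigma_2)(K+\sigma_1+\sigma_2+1).
\end{gather*}
Change the sign of the variable and put $M=K+\max(\sigma_1,\sigma_2)$. For $\sigma_1=\sigma_2$ we obtain \eqref{SC1}. For $(\sigma_1,\sigma_2)=(1,0)$ we obtain \eqref{SC2}. For $(\sigma_1,\sigma_2)=(0,1)$ we obtain \eqref{SC2} with $1/\mu$ in place of $\mu$, after rescaling the variable. In each case the conditions $a(0)c(-1)=0$ and $C_1\neq0$ force $M=2n+1$ or $M=2n+2$. So the $P_n$ are Stieltjes--Carlitz polynomials.

\smallskip
It remains to prove that all these families occur. As in the proof of Lemma \ref{Lspecial}, the Wilson polynomials arise from \eqref{S3}, and the continuous dual Hahn polynomials arise from \eqref{S1} with $\gamma=1$.

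The other families correspond to \eqref{PhiL} or \eqref{PhiE} with $\sigma_1=1$ and $\sigma_0\in\{0,1\}$. Take $y=\int_0^tF^{-1/2}dt=t^{1/2}(1+\cdots)$. Let $G=\Phi^{-1}\cosh(y\sqrt x)$ if $\sigma_0=0$, and $G=\Phi^{-1}\sinh(y\sqrt x)/\sqrt x$ if $\sigma_0=1$. Then $G$ is a power series in $t$ with polynomial coefficients in $x$, and $\Phi^{-1}\partial_y^2\,\Phi\,G=xG$. So $G$ generates the OPS found in Case 3 or Case 4. With $H=\sinh^2(y/2)$, the classical identities
\begin{align*}
\cosh(y\sqrt x)&={}_2F_1\big(\sqrt x,-\sqrt x;\tfrac12;-H\big),\\
\frac{\sinh(y\sqrt x)}{\sqrt x}&=2\sinh(y/2)\;{}_2F_1\big(\tfrac12+\sqrt x,\tfrac12-\sqrt x;\tfrac32;-H\big)
\end{align*}
put $G$ in the form \eqref{GF}, with $x_k=(k+\sigma_0/2)^2$. Finally, $FH'^2=H(1+H)$ and $\deg F\neq2$, so $H$ is nonlinear.
\end{proof}

\end{document}
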